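# A LATE theorem for encouragement designs with unrestricted strategic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

When take-up is the equilibrium of a game, one offer can change the compliance type of everyone in the experiment. We show that the local average treatment effect (LATE) theorem survives, even when the data are a single play of a single game. Offers are randomized and encourage their recipients, and best responses may depend on others' take-up in any way. With $n$ agents and at most $M$ equilibria, selected arbitrarily, the Wald estimator recovers the compliers' average direct effect with an error of order $\sqrt{\log(2M)/n}$, plus a term for outcome spillovers. This rate is minimax optimal. With a unique equilibrium and a stable population composition, conventional standard errors are valid. With $e^{nR}$ equilibria and no outcome spillovers, the sharp bounds solve a Balke–Pearl program in which offers and principal strata may share $R$ nats of information. Maskin-monotonic selection rules remove the cost of multiplicity. No result requires sparsity, weak interactions, or weak dependence in take-up.

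## 1 Introduction

Many field experiments make individual offers to people who watch each other's choices. Examples include subsidies for bed nets (Dupas, 2014), rewards for attending a benefits fair (Duflo and Saez, 2003), and vouchers for bank accounts (Dupas et al., 2019). A common summary of such experiments is the Wald ratio, read as an average effect among compliers (Imbens and Angrist, 1994).

Strategic take-up threatens both the meaning and the precision of this ratio. Acerenza, Martinez-Iriarte, Sánchez-Becerra and Spini (2025), henceforth AMSS, model take-up as a Nash equilibrium with unspecified selection. They show that the Wald ratio can equal four when every direct effect is zero, and they turn to bounds computed from many small, independent households. When the whole sample plays one game, independence is lost as well. Whether a person is a complier then depends on the choices of her peers, which depend on her own offer. Existing theory handles this by requiring influence to be weak or local, which excludes hubs, tipping points, and large cascades.

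We show that these requirements can be dropped. Suppose that an offer enters only its recipient's best response and never discourages her. Then the worst-case cost of strategic take-up is governed by one feature of the game, the number of its equilibria. There are four main results.

1. Theorem 1 is a finite-sample LATE theorem for any game and any selection among its $M$ equilibria. The error of the Wald estimator is of order $(\rho+\sqrt{\log(2M)/n})/\pi$. Here $\pi$ is the complier share, and $\rho$ measures outcome spillovers and is zero in their absence. Under least, greatest, or potential-maximizing selection, the bound holds with $M=1$. Under arbitrary outcome spillovers, it holds without $\rho$ for a contrast of attributable effects.
2. Theorem 2 gives asymptotic normality when the equilibrium is unique and shows that the usual robust standard errors are valid.
3. Theorem 3 shows that no estimator improves on the dependence of the error on $n$, $M$, $\rho$, or $\pi$.
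4. Theorem 4 gives the sharp identified set when equilibria are exponentially numerous and outcomes have no spillovers.

The main idea is to condition on a candidate equilibrium, which avoids tracing how offers propagate. A given profile is an equilibrium only if its compliers hold the matching offers, and it places no constraint on anyone else's offer. The remaining offers are therefore still independent. Summing over profiles costs exactly the expected number of equilibria.

**Related Literature.** Complier effects under interference have mostly been studied with many separate groups (Kang and Imbens, 2016; Imai et al., 2021; DiTraglia et al., 2023; Vazquez-Bare, 2023; Nibbering and Oosterveen, 2025). The same is true of take-up games with multiple equilibria (Balat and Han, 2023; AMSS).

The closest single-network results are Hoshino and Yanagi (2024) and Kim (2020). The former require a sparse network and the decaying influence of Leung (2022). The latter uses a parametric incomplete-information game whose best responses form a contraction. Our complier parameters are defined at the realized equilibrium, and Section 2.3 relates them to the parameter of Hoshino and Yanagi. In targeting realized effects we follow Rosenbaum (2007) and Choi (2021), who allow arbitrary interference when treatment itself is randomized.

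Several ingredients are borrowed. Rectangular equilibrium regions are familiar from entry games (Tamer, 2003), and our monotonicity condition is that of Maskin (1999). Lemma 2 is related to the fixed-point counts of Baumeler and Wolf (2016a,b) for processes without causal order. We combine it with the product argument of McLeish (1974). The lower bounds use the soft-covering method of Wyner (1975) and Cuff (2013). Mutual information has been used to bound selection bias (Russo and Zou, 2016) and to measure instrument invalidity (Miklin et al., 2021). Here the information constraint is derived from the game.

Section 2 sets up the model. Section 3 treats estimation and inference. Section 4 determines the cost of equilibrium selection. Section 5 shows that monotonicity is necessary in a precise sense and returns to households, and Section 6 concludes. Proofs are in the Appendix.

## 2 Econometric Framework

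Consider a village in which some residents receive a voucher for a bank account. A resident may open an account because her spouse does, because a local leader does, or because a rival does not. The researcher observes offers, take-up, and outcomes once, and knows nothing about these links.

### 2.1 The Take-up Game

There are $N$ players. Players $1,\dots,n$ are the *agents* in the experiment. Any others are *outsiders*, who receive no offers and need not be observed. Offers are $Z\in\{0,1\}^n$ and take-up is $D\in\{0,1\}^N$. The data are $(Y_i,D_i,Z_i)_{i\le n}$. Best responses and potential outcomes, which we call the *population*, are fixed. Unless stated otherwise, $i$ ranges over agents.

**Assumption 1 (Random Offers).** The $Z_i$ are independent Bernoulli$(p)$ variables with $0<p<1$.

Write $q=1-p$ and $\xi_i=Z_i-p$.

**Assumption 2 (Outcome Exclusion).** $Y_i=Y_i(D)$ for a function $Y_i:\{0,1\}^N\to[0,1]$.

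**Assumption 3 (Individual Encouragement).** Agent $i$ has a best response $b_i(z_i,d_{-i})\in\{0,1\}$ with $b_i(1,d_{-i})\ge b_i(0,d_{-i})$. Outsider $j$ has a best response $b_j(d_{-j})\in\{0,1\}$.

The dependence on $d_{-i}$ is arbitrary, so equilibrium take-up may depend on every offer. AMSS call the exclusion of others' offers from $b_i$ individualized offer response, and do not reject it in their application. Without it, every map from offers to take-up is the unique equilibrium of some game.

Let $\mathrm{Nash}(z)$ be the set of pure-strategy equilibria at offers $z$. We describe what is known about play by a solution concept $F$.

**Assumption 4 (Monotonic Solution Concept).** $D\in F(Z)$, where each $F(z)\subseteq\{0,1\}^N$ is non-empty and, for every agent $i$,
$$d\in F(z)\ \Longrightarrow\ d\in F(d_i,z_{-i}).\tag{1}$$

Condition (1) says that a solution survives when an offer is given to a taker or withdrawn from a non-taker. Selection from $F(Z)$ may be random, and may depend on all offers and all potential outcomes. Put
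$$M=\max_z|F(z)|,\qquad \bar M=\mathbb E|F(Z)|\le M .$$

Under Assumption 3, the following cases satisfy (1). Appendix B verifies them.

**Case 1 (Arbitrary Selection).** $F=\mathrm{Nash}$, assumed non-empty. If players move in a fixed order and respond only to predecessors, then $M=1$. If each player takes up once the number of other takers reaches a personal threshold, then $M\le N+1$.

**Case 2 (Extremal Equilibria).** Best responses are nondecreasing in others' take-up, and $F(z)$ consists of the least equilibrium. This is the end point of an adoption cascade. Here $M=1$, however many equilibria the game has. The same holds for the greatest equilibrium.

**Case 3 (Potential Maximization).** $F(z)$ consists of the maximizer of $\Phi(d)+\sum_i s_iz_id_i$, where $\Phi$ is arbitrary, $s_i\ge0$, and ties are broken by a fixed order. This covers unitary households that value offers as subsidies. Again $M=1$.

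### 2.2 Principal Strata in Equilibrium

At a profile $d$, agent $i$ has stratum $S_i(d)=\mathrm{AT}$, $\mathrm{NT}$, or $\mathrm{CO}$ according as $b_i(\cdot,d_{-i})$ is always one, always zero, or equal to her offer. Her realized stratum $S_i=S_i(D)$ is a post-treatment variable.

To cover every solution concept, define for $d\in F(z)$
$$C_i(z,d)=\mathbf 1\{d\notin F(1-z_i,z_{-i})\},$$
$$\omega_i(z,d)=\mathbb E\big[C_i(Z',d)\ \big|\ d\in F(Z'),\ Z'_j=z_j\text{ for }j<i\big],\tag{2}$$
where $Z'$ is distributed as $Z$. We call $C_i=C_i(Z,D)$ the complier indicator and $\omega_i=\omega_i(Z,D)\in[0,1]$ the complier weight. Neither depends on outcomes.

In Case 1, the weight is simply $\omega_i=C_i=\mathbf 1\{S_i=\mathrm{CO}\}$.

If $F$ is single-valued, $C_i$ indicates an *equilibrium complier* in the sense of AMSS: with the other offers held fixed, $i$ takes up exactly when offered. The weight is then the posterior probability $\mathbb P(C_i=1\mid D,Z_1,\dots,Z_{i-1})$. It can depend on how agents are numbered. Theorem 1 holds for each fixed numbering, so this choice moves the parameters below only within the estimation error.

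With a unique equilibrium, the two notions of complier coincide.

### 2.3 Parameters of Interest

The complier share is $\pi=n^{-1}\sum_i\omega_i$. With $\Delta_i(d)=Y_i(1,d_{-i})-Y_i(0,d_{-i})$, our main parameter is the compliers' average direct effect,
$$\theta=\frac{\sum_i\omega_i\Delta_i(D)}{\sum_i\omega_i}.\tag{3}$$
Without interference, $\theta$ is the usual finite-population LATE.

We also consider the attributable contrast
$$\gamma=\frac{1}{\sum_i\omega_i}\sum_i\omega_i\Big(\frac{D_i}{p}-\frac{1-D_i}{q}\Big)\big(Y_i(D)-Y_i(\mathbf 0)\big).\tag{4}$$
It compares the program's total effect on treated compliers with its spillover on untreated compliers. Taking $Y_i$ to be the outcome of $i$'s spouse or neighbors gives an indirect-effect version. We set $\theta=\gamma=0$ if $\pi=0$. For single-valued $F$, the ratio $\mathbb E[\pi\gamma]/\mathbb E[\pi]$ is the local average direct effect of Hoshino and Yanagi (2024) with a constant exposure mapping (Appendix B).

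Both parameters refer to the equilibrium that occurred, and in general they must. Suppose that a leader's take-up decides which half of the village consists of compliers, the other half being never-takers. The data then say nothing about effects in the half that was not activated.

Finally, let $m_i(d)=qY_i(1,d_{-i})+pY_i(0,d_{-i})$, and define the *spillover index*
$$\rho=\mathbb E\max_d\Big|\frac1n\sum_i\xi_i\big(m_i(d)-m_i(\mathbf 0)\big)\Big|.\tag{5}$$
The index does not involve the game, and it is zero without outcome spillovers. If $N=n$ and $Y_i$ depends on others through an $L$-Lipschitz function of the take-up rate among $k_i$ neighbors, then
$$\rho\le 2L\Big(\frac1n\sum_i\frac1{k_i}\Big)^{1/2}.\tag{6}$$
For spillovers through the village take-up rate, this is $O(n^{-1/2})$.

## 3 Estimation and Inference

Using bars for sample means, let
$$\hat A=\frac1n\sum_i(Z_i-\bar Z)Y_i,\qquad \hat B=\frac1n\sum_i(Z_i-\bar Z)D_i .$$
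The Wald ratio is $W=\hat A/\hat B$. Let $\hat\theta$ minimize $|\hat A-t\hat B|$ over $t\in[-1,1]$. When $\hat B\neq0$, this is $W$ truncated to $[-1,1]$.

### 3.1 Estimation

Split each centered offer into a complier part and a residual:
$$\xi_i=\omega_i(D_i-p)+r_i.\tag{7}$$
The residuals are nearly orthogonal to any function of the entire take-up profile.

**Lemma 1 (Residual Offers).** *Under Assumptions 1 and 4, for any functions $a_i:\{0,1\}^N\to[-1,1]$ and any $\varepsilon>0$,*
$$\mathbb P\Big(\Big|\frac1n\sum_ia_i(D)\,r_i\Big|>\varepsilon\Big)\le2\bar Me^{-2n\varepsilon^2}.$$

**Theorem 1 (LATE Theorem for Games).** *Suppose that Assumptions 1, 2, and 4 hold. Let $\alpha\in(0,1)$ and $\varepsilon=\sqrt{\log(13\bar M/\alpha)/(2n)}$. With probability at least $1-\alpha$,*
$$|\hat B-pq\pi|\le2\varepsilon,\qquad|\hat A-pq\pi\theta|\le\rho+4\varepsilon,\qquad|\hat A-pq\pi\gamma|\le3\varepsilon.\tag{8}$$
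*On this event, $\theta$ belongs to $\{t:|\hat A-t\hat B|\le\rho+6\varepsilon\}$, and*
$$|\hat\theta-\theta|\le\frac{2(\rho+6\varepsilon)}{pq\,\pi}.\tag{9}$$

Upper bounds on $\bar M$ and $\rho$ thus give a finite-sample confidence set, with no condition on instrument strength. The researcher need not know the take-up network. The last inequality in (8) does not involve $\rho$, so the Wald ratio estimates $\gamma$ even when both take-up and outcomes are subject to arbitrary interference.

**Extension.** Under complete randomization of $np$ offers, the theorem holds with $\bar M$ replaced by $(n+1)\bar M$, where $\bar M$, $\rho$, and the weights are still defined by the Bernoulli design. This is because the Bernoulli design makes exactly $np$ offers with probability at least $1/(n+1)$.

### 3.2 Inference

In Case 1 there is also an exact identity.

**Lemma 2 (Product Identity).** *Suppose that Assumptions 1 and 3 hold. Let $u_i:\{0,1\}^N\to\mathbb C$ take a constant value $u_i^\circ$ on $\{d:S_i(d)=\mathrm{CO}\}$. Then*
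$$\mathbb E\sum_{d\in\mathrm{Nash}(Z)}\prod_i\big(1+\xi_iu_i(d)\big)=\mathbb E\Big[|\mathrm{Nash}(Z)|\prod_i(1+\xi_iu_i^\circ)\Big].\tag{10}$$

With a unique equilibrium the right side equals one, as it would if the $\xi_iu_i(D)$ were martingale differences. Yet the game need not have any order of play.

For example, adapting Baumeler and Wolf (2016a), take three agents indexed modulo three. Let $i$ be a never-taker when $(d_{i+1},d_{i+2})=(0,1)$ and a complier otherwise. The profiles $000,111,100,010,001$ are equilibria exactly at the offers $000,\ 111,\ 1{*}0,\ 01{*},\ {*}01$, respectively, where $*$ denotes either value. No other profile is ever an equilibrium. The equilibrium is therefore always unique, although nobody's stratum is settled in advance.

For a limit theorem, consider a sequence of populations with $n\to\infty$ and $p$ fixed.

**Assumption 5 (Stable Composition).**

(a) The empirical distribution of $(S_i,Y_i(0,D_{-i}),Y_i(1,D_{-i}))$ converges weakly in probability to the non-random law of a vector $(S,Y(0),Y(1))$, with $\pi_*=\mathbb P(S=\mathrm{CO})>0$.

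(b) For $k=0,1$ there are non-random $y_i(k)\in[0,1]$ such that $h_i(k)=Y_i(k,D_{-i})-y_i(k)$ satisfies $\sum_ih_i(k)^2=o_P(n)$ and $\sum_i\xi_ih_i(k)=o_P(\sqrt n)$.

Part (a) asks for no rate. It plays the role of the variance condition in a martingale limit theorem. Part (b) is vacuous without outcome spillovers. It follows from (a) in the setting of Theorem 2 when spillovers are uniformly Lipschitz in the sample take-up rate (Appendix B).

Under the limit law, draw an independent offer and let $D_*$ be the take-up that it and $S$ imply. Define
$$\theta_*=\mathbb E[Y(1)-Y(0)\mid S=\mathrm{CO}],\qquad\beta_*=\mathbb E[Y(D_*)-\theta_*D_*],\qquad e(k)=Y(k)-\theta_*k-\beta_*.$$
Let $U$ equal $e(1)$ for always-takers, $e(0)$ for never-takers, and $qe(1)+pe(0)$ for compliers. The conventional heteroskedasticity-robust variance estimator is
$$\hat\sigma^2=\frac{1}{n\hat B^2}\sum_i(Z_i-\bar Z)^2\big(Y_i-\bar Y-W(D_i-\bar D)\big)^2 .$$

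**Theorem 2 (Validity of Conventional Standard Errors).** *Suppose that Assumptions 1–5 hold with $F=\mathrm{Nash}$ and $\bar M\to1$. Let $\sigma^2=\mathbb E[U^2]/(pq\pi_*^2)$. Then*
$$\sqrt n\,(W-\theta)\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad\hat\sigma^2\xrightarrow{P}\sigma^2+\frac{\operatorname{Var}(Y(1)-Y(0)\mid S=\mathrm{CO})}{\pi_*}.$$
*If $\sigma^2>0$, the usual normal interval covers $\theta$ with at least its nominal probability in the limit.*

These are the limits that a population of the same composition would produce with no interaction at all.

## 4 What does equilibrium selection cost?

This section works in Case 1. Let $\mathcal P(n,M,\rho,\kappa)$ be the class of populations satisfying Assumptions 2 and 3, with any number of outsiders and any selection rule, such that:

- there are between one and $M$ equilibria at every offer vector;
- the spillover index is at most $\rho$;
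- at least $\kappa n$ agents are compliers at every equilibrium.

**Theorem 3 (Minimax Rate).** *Suppose that Assumption 1 holds, $M\ge1$, $\rho\ge0$, and $16/n\le\kappa\le1/4$. Put*
$$\delta_n=\min\Big\{1,\ \frac1\kappa\Big(\rho+\sqrt{\frac{\log(2M)}{n}}\Big)\Big\}.$$

*(i) For each $\alpha\in(0,1)$ there is a constant $C=C(p,\alpha)$ such that $\mathbb P(|\hat\theta-\theta|>C\delta_n)\le\alpha$ throughout $\mathcal P(n,M,\rho,\kappa)$.*

*(ii) There is an absolute constant $c>0$ such that every estimator $\tilde\theta$ has $\mathbb P(|\tilde\theta-\theta|\ge c\delta_n)\ge1/4$ for some member of $\mathcal P(n,M,\rho,\kappa)$.*

For fixed $\kappa$, uniformly consistent estimation is therefore possible if and only if $\rho\to0$ and $\log M=o(n)$. The lower bound in $M$ holds even when all compliers have the same treatment effect. It comes from selecting equilibria in which offered always-takers have unusual outcomes.

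We next ask what can be learned when $\log M$ is proportional to $n$. Suppose that outcomes take values in a fixed finite set and have no spillovers. Write $X_i=(Y_i(0),Y_i(1))$, and let $\hat Q_n$ be the empirical distribution of $(X_i,S_i,Z_i)$. For $R\ge0$, define a set of laws of $(X,S,Z)$ by
$$\mathcal Q(R)=\big\{Q:\ Z\sim\text{Bernoulli}(p),\ \ Z\text{ is independent of }X,\ \ I_Q(Z;S\mid X)\le R\big\},$$
where $I_Q$ is conditional mutual information in nats. The first two constraints are linear. Under them, $I_Q(Z;S\mid X)=H(Z)-H(Z\mid S,X)$ is continuous and convex in $Q$. Hence $\mathcal Q(R)$ is compact and convex.

**Theorem 4 (Sharp Bounds with Many Equilibria).** *In this setting, suppose that Assumptions 1–4 hold with $F=\mathrm{Nash}$.*

*(i) If $\limsup n^{-1}\log M\le R$, then under any selection rules the distance from $\hat Q_n$ to $\mathcal Q(R)$ converges to zero in probability.*

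*(ii) For every $Q\in\mathcal Q(R)$, there is a sequence of populations and selection rules with $n^{-1}\log M\to R$ and $\hat Q_n\xrightarrow{P}Q$.*

*Consequently, if the empirical distribution of the data converges to $P$ and the complier share stays bounded away from zero, the sharp identified set for $\theta$ is*
$$\Theta(R,P)=\big\{\mathbb E_Q[Y(1)-Y(0)\mid S=\mathrm{CO}]:\ Q\in\mathcal Q(R),\ Q\text{ induces }P,\ Q(S=\mathrm{CO})>0\big\}.$$

This is the latent-type program of Balke and Pearl (1997) without defiers, with independence between offers and strata relaxed to one convex constraint. Its size does not grow with the game. With binary outcomes it has 24 unknowns.

At $R=0$ with a positive first stage, $\Theta(R,P)$ is the Imbens–Angrist point. The smallest $R$ for which some $Q\in\mathcal Q(R)$ induces $P$ is a sharp lower bound on the growth rate of the number of equilibria.

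Sharpness here is relative to knowing only $R$. Knowledge that the game splits into households can carry further information.

## 5 Is monotonicity necessary?

Let $N=n$, and let $f(z)$ be the take-up profile selected at offers $z$. Say that treatment *always benefits* agent $i$ if $Y_i(1,d_{-i})\ge Y_i(0,d'_{-i})$ for all $d,d'$. A minimal requirement for a causal reading of the Wald ratio is that its numerator is then nonnegative.

**Theorem 5 (Monotonic Selection).** *The following are equivalent.*

*(i) $F(z)=\{f(z)\}$ satisfies (1).*

*(ii) For all $i$ and $z_{-i}$, either $f(1,z_{-i})=f(0,z_{-i})$, or $f_i(1,z_{-i})=1$ and $f_i(0,z_{-i})=0$.*

*(iii) For every design with independent, non-degenerate offers, $\mathbb E[Y_i\mid Z_i=1]\ge\mathbb E[Y_i\mid Z_i=0]$ whenever treatment always benefits $i$.*

*Every such $f$ is an equilibrium selection in some game satisfying Assumption 3.*

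The equivalence of (i) and (ii) is the familiar link between Maskin monotonicity and non-bossiness (Satterthwaite and Sonnenschein, 1981). Condition (ii) combines own-offer monotonicity with the irrelevance assumption of Nibbering and Oosterveen (2025), and it implies the restricted interference of Imai et al. (2021). Under Assumption 3, these conditions therefore follow from uniqueness of equilibrium, and also from Cases 2 and 3. In each of these cases the noncomplier term in the Wald decomposition of AMSS (their Lemma 2) vanishes.

Monotonicity also simplifies bounds from many independent households. By (1), $f(z)=d$ implies $f(d)=d$. This is an instance of the generalized monotonicity of Bai et al. (2024), and their argument applies. A household reveals $Y_i(d)$ at offers $z=d$ or not at all. Whenever the model fits the data, the sharp bounds on $\mathbb E[Y_i(d)]$ are thus
$$\mathbb E\big[Y_i\mathbf 1\{D=d\}\mid Z=d\big]+\big[0,\ \mathbb P(D\ne d\mid Z=d)\big].$$
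At the Kenyan cell frequencies reported by AMSS, this formula gives $0.250-0.181+[0,0.312]\approx[0.07,0.38]$ for the direct effect on men. It matches their linear program.

## 6 Conclusion

The Wald ratio keeps its complier interpretation in games with interactions of any strength and reach, provided that offers encourage only their recipients and equilibria are subexponential in number or selected monotonically. We have determined the optimal rate, and the sharp bounds that replace point identification when equilibria are more numerous.

The analysis covers binary take-up and pure strategies. Isolating the direct effect requires a small spillover index, as Theorem 3 shows it must. We have not established a normal limit for general monotonic selection rules, for which Theorem 1 supplies finite-sample inference.

# Appendix

## A Proofs of Main Results

**Proof of Lemma 1.** Fix $d$ such that $A_d=\{z:d\in F(z)\}$ is non-empty. Let $\mathbb P_d$ be the law of $Z$ given $Z\in A_d$. This law does not involve the selection rule.

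Condition further on $Z_{-i}$. If both values of $Z_i$ keep $Z$ in $A_d$, then $C_i(Z,d)=0$ and $\xi_i$ has conditional mean zero. Otherwise exactly one value does. By (1) that value is $d_i$, and $C_i(Z,d)=1$. In both cases,
$$\mathbb E_d[\xi_i\mid Z_{-i}]=C_i(Z,d)(d_i-p).$$
Iterated expectations give $\mathbb E_d[\xi_i\mid Z_1,\dots,Z_{i-1}]=\omega_i(Z,d)(d_i-p)$.

Under $\mathbb P_d$, the variables $a_i(d)\{\xi_i-\omega_i(Z,d)(d_i-p)\}$ are therefore martingale differences. Given the past, each lies in an interval of length at most one. Let $E_d$ be the event that their average exceeds $\varepsilon$ in absolute value. The Azuma–Hoeffding inequality gives $\mathbb P_d(E_d)\le2e^{-2n\varepsilon^2}$.

Whatever the selection rule, the event in the lemma is contained in $\bigcup_d(\{Z\in A_d\}\cap E_d)$. Its probability is at most
$$2e^{-2n\varepsilon^2}\sum_d\mathbb P(Z\in A_d)=2\bar Me^{-2n\varepsilon^2}.\qquad\blacksquare$$

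**Proof of Theorem 1.** For both values of $D_i$, we have $Y_i=m_i(D)+(D_i-q)\Delta_i(D)$ and $(D_i-p)(D_i-q)=pq$. With (7), these give
$$\xi_iY_i=pq\,\omega_i\Delta_i(D)+\xi_im_i(D)+r_i(D_i-q)\Delta_i(D).\tag{A.1}$$
The identity also applies to the outcome $D_i$, for which $m_i=q$ and $\Delta_i=1$. Since $\hat A=n^{-1}\sum_i\xi_iY_i-\bar Y\bar\xi$, and similarly for $\hat B$,
$$\hat B-pq\pi=(q-\bar D)\bar\xi+\frac1n\sum_ir_i(D_i-q),$$
$$\hat A-pq\pi\theta=-\bar Y\bar\xi+\frac1n\sum_i\xi_im_i(\mathbf 0)+\frac1n\sum_i\xi_i\big(m_i(D)-m_i(\mathbf 0)\big)+\frac1n\sum_ir_i(D_i-q)\Delta_i(D).$$
Next, $D_i/p-(1-D_i)/q=(D_i-p)/(pq)$, so (7) gives
$$\hat A-pq\pi\gamma=-\bar Y\bar\xi+\frac1n\sum_i\xi_iY_i(\mathbf 0)+\frac1n\sum_ir_i\big(Y_i(D)-Y_i(\mathbf 0)\big).$$

We bound the terms on the right.

- By Hoeffding's inequality, each of $\bar\xi$, $n^{-1}\sum_i\xi_im_i(\mathbf 0)$, and $n^{-1}\sum_i\xi_iY_i(\mathbf 0)$ exceeds $\varepsilon$ in absolute value with probability at most $2e^{-2n\varepsilon^2}$.
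- By Lemma 1, each of the three averages involving $r_i$ does so with probability at most $2\bar Me^{-2n\varepsilon^2}$.
- Changing one offer moves the maximum in (5) by at most $1/n$. By the bounded differences inequality, the maximum exceeds $\rho+\varepsilon$ with probability at most $e^{-2n\varepsilon^2}$.

These probabilities sum to at most $13\bar Me^{-2n\varepsilon^2}=\alpha$, which proves (8).

Because $|\theta|\le1$, (8) implies $|\hat A-\theta\hat B|\le\rho+6\varepsilon$. The same bound then holds for the minimizer $\hat\theta$. Finally,
$$pq\pi(\hat\theta-\theta)=(\hat\theta\hat B-\hat A)+(\hat A-pq\pi\theta)-\hat\theta(\hat B-pq\pi),$$
which gives (9). $\blacksquare$

**Proof of Lemma 2.** Fix $d$. The event $\{d\in\mathrm{Nash}(Z)\}$ is empty if some outsider, always-taker, or never-taker fails to best respond at $d$. Otherwise it equals
$$\{Z_i=d_i\text{ for every }i\text{ with }S_i(d)=\mathrm{CO}\}.$$
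Given this event, the remaining $\xi_i$ are independent with mean zero. Hence $\prod_i(1+\xi_iu_i(d))$ and $\prod_i(1+\xi_iu_i^\circ)$ have the same conditional mean, namely $\prod_{i:S_i(d)=\mathrm{CO}}(1+(d_i-p)u_i^\circ)$. Multiply by the probability of the event and sum over $d$. $\blacksquare$

**Proof of Theorem 2.** Compliers have $D_i=Z_i$, so $r_i=(1-C_i)\xi_i$. Since $\bar M$ is bounded, Lemma 1 gives $\sum_ia_i(D)r_i=O_P(\sqrt n)$ for uniformly bounded functions $a_i$.

*Step 1: limits of sample means.* Write $y_i=(y_i(0),y_i(1))$. For bounded $\varphi$,
$$\sum_i\xi_i\varphi(S_i,y_i)=\sum_i\xi_i\varphi(\mathrm{CO},y_i)+\sum_ir_i\big(\varphi(S_i,y_i)-\varphi(\mathrm{CO},y_i)\big)=O_P(\sqrt n).$$
Together with Assumption 5, this shows that the empirical distribution of $(S_i,Y_i(0,D_{-i}),Y_i(1,D_{-i}),Z_i)$ converges weakly in probability to the limit law with an independent offer. Thus, in probability,
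$$\hat B\to pq\pi_*,\qquad\theta\to\theta_*,\qquad W\to\theta_*,\qquad\beta:=\bar Y-\theta\bar D\to\beta_* .$$
Moreover, $\hat B^2\hat\sigma^2$ converges to the mean of $\xi^2e(D_*)^2$ under the limit law. Given $(S,Y(0),Y(1))$, that mean is $pqU^2$ for a noncomplier. For a complier it is
$$pq\big(qe(1)^2+pe(0)^2\big)=pqU^2+(pq)^2\big(e(1)-e(0)\big)^2 .$$
This gives the stated limit of $\hat\sigma^2$.

*Step 2: linearization.* Apply (A.1) to the outcome $Y_i-\theta D_i-\beta$. Since $\sum_iC_i(\Delta_i(D)-\theta)=0$,
$$n(\hat A-\theta\hat B)=\sum_i\xi_i\Big[m_i(D)-q\theta-\beta+(1-C_i)(D_i-q)\big(\Delta_i(D)-\theta\big)\Big].$$
Define the non-random, uniformly bounded functions
$$u_i(d)=qy_i(1)+py_i(0)-q\theta_*-\beta_*+\mathbf 1\{S_i(d)\ne\mathrm{CO}\}(d_i-q)\big(\Delta_i(d)-\theta_*\big).$$
They satisfy the hypothesis of Lemma 2, with $u_i^\circ=qy_i(1)+py_i(0)-q\theta_*-\beta_*$. The difference $n(\hat A-\theta\hat B)-\sum_i\xi_iu_i(D)$ equals
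$$\sum_i\xi_i\big(qh_i(1)+ph_i(0)\big)-\big(q(\theta-\theta_*)+\beta-\beta_*\big)\sum_i\xi_i-(\theta-\theta_*)\sum_ir_i(D_i-q),$$
which is $o_P(\sqrt n)$. Step 1 and Assumption 5(b) also give $n^{-1}\sum_i\xi_i^2u_i(D)^2\xrightarrow{P}v:=pq\,\mathbb E[U^2]$.

*Step 3: normality.* Fix $t\in\mathbb R$, write $\mathrm i$ for the imaginary unit, and put
$$T(d)=\prod_j\big(1+\mathrm it\,\xi_ju_j(d)/\sqrt n\big).$$
Define $T^\circ$ in the same way from the $u_j^\circ$. Since $|1+\mathrm ix|\le e^{x^2/2}$, these products are bounded by a constant $c_t$, uniformly in $n$, $d$, and $Z$. By independence, $\mathbb ET^\circ=1$. Lemma 2 then yields
$$|\mathbb ET(D)-1|\le2c_t\,\mathbb E\big[|\mathrm{Nash}(Z)|-1\big]\to0 .$$
The expansion $e^{\mathrm ix}=(1+\mathrm ix)\exp(-x^2/2+O(|x|^3))$ gives
$$\exp\Big(\frac{\mathrm it}{\sqrt n}\sum_j\xi_ju_j(D)\Big)=T(D)\exp\Big(-\frac{t^2}{2n}\sum_j\xi_j^2u_j(D)^2+O(n^{-1/2})\Big).$$
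Both factors on the right are bounded, and the second converges in probability to $e^{-t^2v/2}$. The expectation of the left side therefore converges to $e^{-t^2v/2}$. Hence $\sqrt n(\hat A-\theta\hat B)\xrightarrow{d}\mathcal N(0,v)$. Dividing by $\hat B$ completes the proof. $\blacksquare$

The lower bound and the sharpness result use one construction. Let $Q$ be a law of $(X,S,Z)$ with $X\in[0,1]^2$, under which $Z$ is Bernoulli$(p)$ and independent of $X$. Define
$$\ell(x,s,z)=\frac{Q(s\mid x,z)}{Q(s\mid x)},\qquad\Lambda=\prod_i\ell(X_i,S_i,Z_i).$$

**Lemma 3 (Simulation by Selection).** *Let $K$ be a power of two. There is a random population, independent of the offers, together with a selection rule, having the following properties. The population satisfies Assumptions 2 and 3, has no outcome spillovers, and has exactly $K$ equilibria at every offer vector. The total variation distance between the law of $(X_i,S_i,Z_i)_{i\le n}$ and $Q^n$ is at most each of*
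$$\frac12\sqrt{\frac{(\mathbb E_Q\ell)^n-1}{K}}\qquad\text{and}\qquad Q^n(\Lambda>\tau)+\frac12\sqrt{\frac\tau K}\quad(\tau>0).\tag{A.2}$$

**Proof.** Draw the $X_i$ independently from $Q$. Given these, draw $S_i^k\sim Q(\cdot\mid X_i)$ independently for $i\le n$ and $k\le K$.

Add $\log_2K$ pairs of outsiders, in which each member copies the other. Identify the joint action of the first members of the pairs with an index $k\in\{1,\dots,K\}$. When that action is $k$, agent $i$ responds according to stratum $S_i^k$. At every offer vector there is exactly one equilibrium for each $k$.

Let $\Lambda_k=\prod_i\ell(X_i,S_i^k,Z_i)$ and $\bar\Lambda=K^{-1}\sum_k\Lambda_k$. Select equilibrium $k$ with probability $\Lambda_k/(K\bar\Lambda)$, or uniformly if $\bar\Lambda=0$. Given $(X_i,Z_i)_{i\le n}$, the $\Lambda_k$ are i.i.d. with mean one.

Reweight the joint law of all these variables by $\bar\Lambda$. This changes it by $\frac12\mathbb E|\bar\Lambda-1|$ in total variation. After reweighting, the event that $k$ is selected has density $\Lambda_k/K$ relative to the original law of the population and offers. Hence the selected index is uniform, and given that index the realized triples have law exactly $Q^n$.

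It remains to bound $\mathbb E|\bar\Lambda-1|$. The first bound follows from
$$\operatorname{Var}(\bar\Lambda)=\frac{\mathbb E\Lambda_1^2-1}{K}=\frac{(\mathbb E_Q\ell)^n-1}{K}.$$
For the second, split each $\Lambda_k$ into $\Lambda_k\mathbf 1\{\Lambda_k\le\tau\}$ and the remainder, and center both parts given $(X_i,Z_i)_{i\le n}$. The average of the first parts has second moment at most $\tau/K$. The average of the second parts has mean absolute value at most $2\mathbb E[\Lambda_1\mathbf 1\{\Lambda_1>\tau\}]=2Q^n(\Lambda>\tau)$. $\blacksquare$

**Proof of Theorem 3.** Part (i) follows from (9), $\pi\ge\kappa$, and $|\hat\theta-\theta|\le2$. For part (ii), it suffices to treat the two terms of $\delta_n$ separately.

*The spillover term.* Let $t=\min\{1,\rho/\kappa\}$. Let $\lceil\kappa n\rceil\le2\kappa n$ agents be compliers at every profile, and let the rest be never-takers with outcome zero. Give each complier $i$ an outsider $i'$ who copies her. The equilibrium is unique.

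The complier outcomes $Y_i(d)=td_i$ and $Y_i(d)=td_{i'}$ produce identical data, with $\theta=t$ and $\theta=0$, respectively. The spillover index is zero in the first population. In the second it is at most $2\kappa t\,\mathbb E|\xi_1|\le\kappa t\le\rho$. Any estimator therefore errs by at least $t/2$ with probability at least $1/2$ in one of the two.

*The multiplicity term.* Let $g$ be the symmetric triangular density on $[0,1/2]$, which is $16$-Lipschitz. For $0\le t\le1/64$, put
$$\eta_t(y)=\frac{2\kappa}{1-2\kappa}\big(g(y)-g(y-t)\big).$$
Then $\int_0^1\eta_t=0$ and $|\eta_t|\le64\kappa t\le1/4$. Define $Q_t$ as follows, with $Z$ independent of $X$.

- With probability $2\kappa$, draw $Y(0)\sim g$, and set $Y(1)=Y(0)+t$ and $S=\mathrm{CO}$.
- Otherwise set $Y(0)=0$ and draw $Y(1)$ uniformly on $[0,1]$. Let $S=\mathrm{AT}$ with probability $\frac12+Z\eta_t(Y(1))$, and $S=\mathrm{NT}$ otherwise.

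The law of $(Y,D,Z)$ under $Q_t$ does not depend on $t$. This is immediate given $Z=0$. Given $Z=1$, the event $D=0$ has probability $(1-2\kappa)/2$, and on it $Y=0$. The event $D=1$ has outcome sub-density
$$2\kappa g(y-t)+(1-2\kappa)\big(\tfrac12+\eta_t(y)\big)=2\kappa g(y)+\tfrac12(1-2\kappa).$$

With $a(y)=\frac12+p\eta_t(y)\in[\frac14,\frac34]$, we also have
$$\mathbb E_{Q_t}\ell-1=(1-2\kappa)\int_0^1\frac{pq\,\eta_t(y)^2}{a(y)(1-a(y))}\,dy\le\frac43(64\kappa t)^2\le(80\kappa t)^2 .$$
Let $K$ be the largest power of two not exceeding $M$, and choose
$$t=\min\Big\{\frac1{64},\ \frac1{80\kappa}\sqrt{\frac{\log(1+K/4)}{n}}\Big\}.$$
Apply Lemma 3 to $Q_0$ and $Q_t$. The first bound in (A.2) is zero for $Q_0$ and at most $1/4$ for $Q_t$. The two random populations therefore generate laws of the data within total variation distance $1/4$. It follows that
$$\mathbb P_0(|\tilde\theta|\ge t/2)+\mathbb P_t(|\tilde\theta-t|\ge t/2)\ge3/4,$$
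so one of these probabilities is at least $3/8$.

Almost surely, the compliers in every equilibrium are exactly the agents with $Y_i(0)>0$. Their number is Binomial$(n,2\kappa)$. By Chebyshev's inequality it falls below $\kappa n$ with probability at most $2/(\kappa n)\le1/8$. Outside that event the population belongs to $\mathcal P(n,M,\rho,\kappa)$, and $\theta$ equals $0$ or $t$, respectively.

Some member of the class thus has $\mathbb P(|\tilde\theta-\theta|\ge t/2)\ge1/4$. Since $K>M/2$, the quantity $\log(1+K/4)$ is at least an absolute constant times $\log(2M)$. $\blacksquare$

**Proof of Theorem 4.** *Part (i).* By compactness, it suffices to show that each $Q\notin\mathcal Q(R)$ has a neighborhood that contains $\hat Q_n$ with vanishing probability.

The $X_i$ are fixed, so $n^{-1}\sum_i\xi_i\mathbf 1\{X_i=x\}\xrightarrow{P}0$ for each $x$. This handles every $Q$ that violates one of the first two constraints.

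Suppose instead that $Q$ satisfies them and $I_Q(Z;S\mid X)>R$. Write $p_1=p$ and $p_0=q$, so that $I_Q(Z;S\mid X)=\mathbb E_Q\log\{Q(Z\mid X,S)/p_Z\}$. Choose a strictly positive kernel $\nu(z\mid x,s)$ close to $Q(z\mid x,s)$, and $\epsilon>0$, so that the open set
$$\mathcal O=\Big\{Q':\ \mathbb E_{Q'}\log\frac{\nu(Z\mid X,S)}{p_Z}>R+\epsilon\Big\}$$
contains $Q$.

Take $u_i(d)=\{\nu(1\mid X_i,S_i(d))-p\}/(pq)$. Then $1+\xi_iu_i(d)=\nu(Z_i\mid X_i,S_i(d))/p_{Z_i}$, so all terms in (10) are positive. Lemma 2 gives
$$\mathbb E\prod_i\frac{\nu(Z_i\mid X_i,S_i)}{p_{Z_i}}\le M\,\mathbb E\prod_i\frac{\nu(Z_i\mid X_i,\mathrm{CO})}{p_{Z_i}}=M .$$
By Markov's inequality, $\mathbb P(\hat Q_n\in\mathcal O)\le Me^{-n(R+\epsilon)}\to0$.

*Part (ii).* Let $\tau_n=\exp(nR+n^{2/3})$, and let $K_n$ be the smallest power of two above $n\tau_n$. Then $n^{-1}\log K_n\to R$.

Under $Q^n$, $\log\Lambda$ is a sum of $n$ bounded i.i.d. terms with mean $I_Q(Z;S\mid X)\le R$. Chebyshev's inequality gives $Q^n(\Lambda>\tau_n)\to0$, so the second bound in (A.2) vanishes. For the random population of Lemma 3, it follows that $\mathbb P(\|\hat Q_n-Q\|_1>n^{-1/4})\to0$. For each $n$, fix a realization of the population whose conditional probability of this event is no larger than the average. This gives the required sequence.

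The formula for $\Theta(R,P)$ follows because the empirical distribution of the data is a linear function of $\hat Q_n$, while $\theta$ is a continuous function of $\hat Q_n$ wherever the complier share is positive. $\blacksquare$

**Proof of Theorem 5.** Write $d=f(1,z_{-i})$ and $d'=f(0,z_{-i})$. For this pair of offer vectors, (1) says that $d=d'$ whenever $d_i=0$ or $d_i'=1$. This is (ii).

Under (ii), if treatment always benefits $i$, then $Y_i(f(1,z_{-i}))\ge Y_i(f(0,z_{-i}))$ for every $z_{-i}$. Averaging gives (iii).

Conversely, suppose that (ii) fails, so that $d\ne d'$ and $d_i\le d_i'$ for some $i$ and $z_{-i}$. Take $Y_i(x)=(x_i+\mathbf 1\{x=d'\})/2$. Treatment always benefits $i$, yet $Y_i(d)<Y_i(d')$. An independent design that puts enough probability on $z_{-i}$ violates (iii).

For the last claim, set $b_i(k,d_{-i})=1$ exactly when $f(z')=(1,d_{-i})$ for some $z'$ with $z_i'\le k$. This satisfies Assumption 3. Now let $f(z)=d$. Every taker best responds by construction.

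Suppose that $d_i=0$ and $b_i(z_i,d_{-i})=1$, with witness $z'$. Repeated use of (1) starting from $z$ gives $f(z_i,d_{-i})=(0,d_{-i})$. Starting from $z'$, it gives $f(z_i,d_{-i})=(1,d_{-i})$. This is a contradiction, so $d\in\mathrm{Nash}(z)$. $\blacksquare$

## B Verification of the Examples

**Case 1.** If $b_i(z_i,d_{-i})=d_i$, then $b_i(d_i,d_{-i})=d_i$ by Assumption 3. No other best response involves $z_i$, so (1) holds.

In a threshold game, suppose that two distinct equilibria have the same number $k$ of takers. Some player takes up in the first, facing $k-1$ other takers, and declines in the second, facing $k$. This is impossible, so $M\le N+1$.

**Case 2.** The least equilibrium $f(z)$ is reached by iterating best responses from $\mathbf 0$, so it is nondecreasing in $z$. Let $d=f(z)$, $z'=(d_i,z_{-i})$, and $d'=f(z')$. By Case 1, $d\in\mathrm{Nash}(z')$, so $d'\le d$.

If $d_i=1$, then $z'\ge z$ and hence $d'\ge d$. If $d_i=0$, then $d_i'=0$ and $b_i(z_i,d'_{-i})\le b_i(z_i,d_{-i})=0$. Thus $d'\in\mathrm{Nash}(z)$, and again $d'\ge d$. Exchanging zeros and ones in both offers and actions handles the greatest equilibrium.

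**Case 3.** Replacing $z_i$ by $d_i$ changes the advantage of $d$ over any $d'$ by $s_i(d_i-z_i)(d_i-d_i')\ge0$. The selected maximizer therefore remains selected.

**The mean of the attributable contrast.** If $F=\{f\}$, the law $\mathbb P_d$ in the proof of Lemma 1 is the law of $Z$ given $D=d$. Hence $\mathbb E[r_i\mid D]=0$ and $\mathbb E\omega_i=\mathbb EC_i$. By (7),
$$\frac{\mathbb E[\pi\gamma]}{\mathbb E[\pi]}=\frac{\sum_i\mathbb E[\xi_iY_i]}{pq\sum_i\mathbb EC_i}=\frac{\sum_i\mathbb E\big[C_i\{Y_i(f(1,Z_{-i}))-Y_i(f(0,Z_{-i}))\}\big]}{\sum_i\mathbb EC_i}.$$

**Inequality (6).** Let $G$ be the row-normalized adjacency matrix. Then $m_i(d)-m_i(\mathbf 0)=\varphi_i((Gd)_i)$, where $\varphi_i$ is $L$-Lipschitz and vanishes at zero. For such functions, independent random signs $\zeta_i$, and any bounded set of vectors $x$, the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) states that
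$$\mathbb E\sup_x\Big|\sum_i\zeta_i\varphi_i(x_i)\Big|\le2L\,\mathbb E\sup_x\Big|\sum_i\zeta_ix_i\Big|.$$
By Jensen's inequality, replacing $\xi_i$ in (5) with $Z_i-Z_i'$, for an independent copy $Z'$, can only increase the expectation. These differences are distributed as $\zeta_i|Z_i-Z_i'|$. Applying the contraction inequality to the functions $|Z_i-Z_i'|\varphi_i$ gives
$$n\rho\le2L\sum_j\mathbb E\Big|\sum_i\zeta_iG_{ij}\Big|\le2L\sum_j\Big(\sum_iG_{ij}^2\Big)^{1/2}\le2L\Big(n\sum_i\frac1{k_i}\Big)^{1/2}.$$

**Assumption 5(b).** Suppose that $Y_i(d)=\psi_i(d_i,\bar d)$, where $\bar d$ is the sample take-up rate and each $\psi_i$ takes values in $[0,1]$ and is $L$-Lipschitz in its second argument. Since $\sum_iC_i\xi_i=\sum_i\xi_i-\sum_ir_i=O_P(\sqrt n)$, Assumption 5(a) gives $\bar D\xrightarrow{P}s_*:=\mathbb P(S=\mathrm{AT})+p\pi_*$.

Take $y_i(k)=\psi_i(k,s_*)$. Then $h_i(k)=\psi_i(k,\bar D)-\psi_i(k,s_*)+O(1/n)$ uniformly in $i$, which gives the first condition. The process $s\mapsto n^{-1/2}\sum_i\xi_i\psi_i(k,s)$ has sub-Gaussian increments with scale $L|s-s'|$. By chaining, its expected oscillation over $|s-s_*|\le\epsilon$ is $O(L\epsilon)$, uniformly in $n$. Letting $\epsilon\to0$ gives the second condition.
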